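\documentclass[reqno,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[headings]{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{lmodern}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\li}{li}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}

\title{The period of linear recurrences with few values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A linear recurrence sequence that takes finitely many values is
eventually periodic. We prove that the longest period of a complex
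recurrence of order $n$ with at most $m$ values is
$\exp\big((1+o(1))(M\log^2M/4)^{1/3}\big)$, where $M=(m-1)n$,
uniformly for $2\le m\le n^{1/2-\varepsilon}$. The case $m=2$ also gives
the longest period of a multiple tiling of the integers in which no
translate is repeated.

We show that the minimal order of the rank of an $N\times N$ circulant
$0/1$ matrix with distinct rows is $\frac49(\log N)^3/(\log\log N)^2$.
We also find the leading constants in the exponents for the cost of
determinising and of concatenating unary unambiguous automata.
We close with some open questions.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A sequence $f$ of complex numbers satisfies a \emph{linear recurrence of
order $n$} if there are $c_0,\dotsc,c_{n-1}\in\C$ such that
$f(t+n)=\sum_{j<n}c_jf(t+j)$ for all $t$. If such a sequence takes at
most $m$ values, then by the pigeonhole principle it is eventually
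periodic, with period at most $m^n$. Let $P(n,m)$ be the largest value
that its least period can have.

The case of $0/1$ sequences arises for tilings of the integers, for
circulant matrices and for finite automata. The rationality of the
values gives $\log P(n,2)\le(1+o(1))\sqrt{n\log n}$, through the largest
order of a torsion element of $\mathrm{GL}_n(\Z)$~\cite{ln}.
Bir\'o~\cite{biro} obtained the much better exponent $n^{1/3+\varepsilon}$
for sequences that come from tilings. A construction of
Okhotin~\cite{okhotin} shows that $\log P(n,2)$ is at least a constant
multiple of $(n\log^2n)^{1/3}$. To our knowledge, the order of magnitude
of $\log P(n,2)$ has not been determined.

Our main result is an asymptotic formula, which also allows $m$ to grow.
For $M\ge1$, define $\xi(M)>1$ by $\li\big(\xi(M)^{3/2}\big)=\sqrt M$, where
$\li$ is the logarithmic integral. Then
\begin{equation*}
  \xi(M)=(1+o(1))\big(\tfrac14M\log^2M\big)^{1/3}.
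\end{equation*}
Logarithms are natural, and $\E(u)$ stands for any quantity that is
$O\big(\exp(-c\sqrt{\log u})\big)$ for some absolute constant $c>0$.

\begin{theorem}
\label{thm:main}
Fix $\varepsilon>0$. Let $2\le m\le n^{1/2-\varepsilon}$ and $M=(m-1)n$.
Then, as $n\to\infty$,
\begin{equation*}
  \log P(n,m)=\big(1+\E(M)\big)\,\xi(M).
\end{equation*}
The upper bound holds for all $m\ge2$, and the lower bound is attained by
sequences with values in $\{0,1,\dotsc,m-1\}$.
\end{theorem}

This is a counterpart of the formula
$\log g(n)=(1+\E(n))\sqrt{\li^{-1}(n)}$ for Landau's function~\cite{mnr}.
For rational sequences the exponent $1/2$ in the range of $m$ cannot be
raised, since $\xi(M)$ would then exceed $\sqrt{n\log n}$ by a power of $n$.

For the upper bound, we use the Chinese remainder theorem to regard $f$ as
a function with one coordinate for each prime dividing the period. The
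small primes can be discarded. Each frequency of $f$ involves at most three
large primes, and we show that the large primes which occur together
contribute little. For the remaining primes, $f$ is a sum of terms in
independent variables, and only a few of these terms can vary at the same
time. A term that rarely varies needs many frequencies. The outcome is that
a prime $p$ in the period uses up about $\sqrt p$ of a total budget of
$\sqrt M$.

The same inequality applies to the least rank of a circulant matrix with
distinct rows, a problem that goes back to Ingleton~\cite{ingleton}. Let
$\rho(N)$ be the least rank over $\Q$ of such an $N\times N$ matrix with
entries in $\{0,1\}$, and put $w(N)=\sum_{p\mid N}\sqrt{p-1}$. The letter
$p$ always denotes a prime.

\begin{theorem}
\label{thm:circulant}
For every $N\ge2$ we have $\rho(N)\ge w(N)^2-O\big(w(N)^{31/16}\big)$.
If $N$ is the product of the primes up to $x$, then
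$\rho(N)=(1+o(1))w(N)^2$ as $x\to\infty$. Moreover,
\begin{equation*}
  \liminf_{N\to\infty}\frac{\rho(N)(\log\log N)^2}{(\log N)^3}=\frac49.
\end{equation*}
\end{theorem}

We also consider unambiguous finite automata over a one-letter alphabet.
Let $D(n)$ be the number of states that a deterministic automaton needs, in
the worst case, to simulate such an automaton with $n$ states. Let $C(n)$
be the number of states that an unambiguous automaton needs, in the worst
case, for the concatenation of two of them. Okhotin~\cite{okhotin} proved
that $\log D(n)=\Theta\big((n\log^2n)^{1/3}\big)$, and Czerwi\'nski et
al.~\cite{cdg} proved the same for $\log C(n)$. In
Section~\ref{sec:automata} we determine both constants.

\begin{theorem}
\label{thm:automata}
As $n\to\infty$,
\begin{equation*}
  \log D(n)=\big(1+\E(n)\big)\xi(n)
  \qquad\text{and}\qquad
  \log C(n)=\big(1+\E(n)\big)\xi(2n).
\end{equation*}
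\end{theorem}

Much of the earlier work on long periods is phrased in terms of tilings by
a tile of diameter $n$. Newman's bound $2^n$~\cite{newman} was reduced to
$\exp(n^{1/2+o(1)})$ by Kolountzakis~\cite{kol} and
Ruzsa~\cite[Appendix]{ruzsa}, and then by Bir\'o as stated above.
Ljuji\'c~\cite{ljujic} extended Bir\'o's bound to multisets of polynomially
bounded weight. When translates may be repeated, Steinberger showed that
the exponent $1/2$ is attained~\cite{st1}, and he built indecomposable
tilings of period $\exp\big(c(n\log n)^{1/3}\big)$~\cite{st2}.
Corollary~\ref{cor:tiling} settles the case of an arbitrary weighted tile
without repeated translates. We make no claim of sharpness for tilings that
cover each integer only once.

Several of our tools have precedents. Giving each prime a residue class of
its own is the idea of Okhotin's construction, and his upper bound
concerns systems of disjoint residue classes, a structure that general
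recurrences lack. The same idea gives the addressing function in the
analysis of Boolean functions, where Sanyal~\cite{sanyal} applies the
uncertainty principle to the Fourier coefficients of restrictions, as we do
in Lemma~\ref{lem:independent}. The observation that few moduli can have
two large prime factors is used in~\cite[Section~3]{cdg}.


\section{The rank of a periodic sequence}
\label{sec:rank}

Every periodic function $f\colon\Z\to\C$ has a unique expansion
$f(t)=\sum_\zeta\hat f(\zeta)\zeta^t$ as a finite sum over roots of unity,
where $\hat f(\zeta)$ is the mean of $f(t)\zeta^{-t}$. The \emph{spectrum}
of $f$ is $S(f)=\{\zeta:\hat f(\zeta)\ne0\}$, and its \emph{rank} is
$\rk f=|S(f)|$. The least period of $f$ is the least common multiple of the
orders of the elements of $S(f)$.

A recurrence holds for $f$ exactly when its characteristic polynomial
vanishes on $S(f)$. Thus $\rk f$ is the least order of a recurrence
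for $f$. Extending the periodic tail of a sequence to all of $\Z$, we see
that $P(n,m)$ is the largest least period of a periodic function with rank
at most $n$ and at most $m$ values.

We need three elementary facts. The first is the uncertainty principle.

\begin{lemma}
\label{lem:uncertainty}
The support of a nonzero periodic function $f$ has density at least
$1/\rk f$.
\end{lemma}
\begin{proof}
If $f$ vanished at $\rk f$ consecutive integers, then the recurrence would
make it vanish from there on, and hence everywhere.
\end{proof}

The spectrum of a rational function is closed under Galois conjugation.
The next lemma is a substitute for this when the values are complex.

\begin{lemma}
\label{lem:galois}
Let $f$ be periodic with at most $m$ values, and let $d>1$. If $S(f)$ has an
element of order $d$, then it has at least $\varphi(d)/(m-1)$ of them.
\end{lemma}
\begin{proof}
Using the level sets of $f$, write
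$f=\beta_0+\sum_{j=1}^{m-1}\beta_j\one_{B_j}$ with each $B_j$ periodic.
For $\zeta$ of order $d$, let
$v(\zeta)=\big(\hat\one_{B_j}(\zeta)\big)_{j=1}^{m-1}$. Then
$\hat f(\zeta)=\sum_j\beta_jv(\zeta)_j$. The vector $v(\zeta)$ has entries
in the $d$-th cyclotomic field, and $\sigma v(\zeta)=v(\sigma\zeta)$ for
every automorphism $\sigma$ of this field.

Let $V$ be the complex span of these vectors, and take a basis
$v(\zeta_1),\dotsc,v(\zeta_r)$ of $V$, so that $r\le m-1$. Applying $\sigma$
to the entries of a matrix preserves its rank, so
$v(\sigma\zeta_1),\dotsc,v(\sigma\zeta_r)$ is also a basis. By hypothesis
the form $v\mapsto\sum_j\beta_jv_j$ is not zero on $V$. Hence for every
$\sigma$ there is an $i$ with $\sigma\zeta_i\in S(f)$. For fixed $i$, the
root $\sigma\zeta_i$ runs once through the roots of order $d$ as $\sigma$
runs through the $\varphi(d)$ automorphisms. So at least $\varphi(d)/r$ of
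these roots lie in $S(f)$.
\end{proof}

All our examples come from systems of residue classes.

\begin{lemma}
\label{lem:classes}
Suppose that the classes $a_i\bmod\ell_i$, for $1\le i\le k$, cover each
integer at most $m-1$ times. Then the indicator functions of some of these
classes have a sum $f$ with values in $\{0,\dotsc,m-1\}$, rank at most
$\sum_i\ell_i$ and least period $\lcm(\ell_1,\dotsc,\ell_k)$.
\end{lemma}
\begin{proof}
Keep one class for each distinct modulus. The spectrum of the indicator
function of a class modulo $\ell$ consists of all $\ell$-th roots of unity,
which gives the bound on the rank. If $\ell_i$ is maximal among the moduli
under divisibility, then a root of order $\ell_i$ occurs in exactly one
summand, so it lies in $S(f)$. Thus every $\ell_i$ divides the least period,
and their least common multiple is clearly a period.
\end{proof}


\section{Prime factors of the period}
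\label{sec:primes}

In this section we prove the inequality behind our upper bounds on periods.
We begin with factors of the period that never meet in the spectrum.

\begin{lemma}
\label{lem:independent}
Let $f$ have at most $m$ values and period $N=N_0N_1\dotsm N_k$, where the
$N_i$ are pairwise coprime. Suppose that the order of each element of
$S(f)$ shares a factor with at most one of $N_1,\dotsc,N_k$. For
$1\le i\le k$, let $e_i>1$ be the greatest common divisor of $N_i$ and the
order of some element of $S(f)$. Then
\begin{equation*}
  \sum_{i=1}^k\sqrt{\varphi(e_i)}\le\sqrt{(m-1)\rk f}.
\end{equation*}
\end{lemma}
\begin{proof}
Each $\zeta\in S(f)$ factors uniquely as $\zeta_0\zeta_1\dotsm\zeta_k$ with
$\zeta_i^{N_i}=1$, and at most one of $\zeta_1,\dotsc,\zeta_k$ differs
from $1$. For $i\ge1$, let $n_i$ count the $\zeta\in S(f)$ with
$\zeta_i\ne1$, so that $\sum_in_i\le\rk f$. The residues $t_i=t\bmod N_i$
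can be prescribed independently, and grouping the terms of $f$ gives
\begin{equation*}
  f(t)=g(t_0)+\sum_{i=1}^kh_i(t_0,t_i),
  \qquad
  h_i(t_0,t_i)=\sum_{\omega^{N_i}=1,\ \omega\ne1}
     c_{i,\omega}(t_0)\,\omega^{t_i},
\end{equation*}
where $\sum_\omega\rk c_{i,\omega}=n_i$.

Let $r_i(t_0)+1$ be the number of values of $h_i(t_0,\cdot)$, and let
$\bar r_i$ be the mean of $r_i$. Since $\C$ can be ordered as an additive
group, finite nonempty sets $A,B\subset\C$ satisfy $|A+B|\ge|A|+|B|-1$. So
with $t_0$ fixed, $f$ takes at least $1+\sum_ir_i(t_0)$ values. Averaging
over $t_0$, we obtain $\sum_i\bar r_i\le m-1$.

We claim that $n_i\bar r_i\ge\varphi(e_i)$. Let $J$ be the set of $\omega$ of
order $e_i$ for which $c_{i,\omega}$ is not identically zero. It is nonempty
by the choice of $e_i$. Let $Z$ be the union of the supports of these
functions $c_{i,\omega}$, and let $\mu$ be its density.
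Lemma~\ref{lem:uncertainty} gives $\rk c_{i,\omega}\ge1/\mu$ for
$\omega\in J$, so $n_i\ge|J|/\mu$. If $t_0\in Z$, then the spectrum of
$h_i(t_0,\cdot)$ has an element of order $e_i$, and all such elements lie
in $J$. Lemma~\ref{lem:galois} then gives $r_i(t_0)\ge\varphi(e_i)/|J|$.
Hence $\bar r_i\ge\mu\varphi(e_i)/|J|$, which proves the claim.

By the Cauchy--Schwarz inequality,
\begin{equation*}
  \sum_i\sqrt{\varphi(e_i)}\le\sum_i\sqrt{n_i\bar r_i}
  \le\Big(\sum_in_i\Big)^{1/2}\Big(\sum_i\bar r_i\Big)^{1/2}
  \le\sqrt{(m-1)\rk f}. \qedhere
\end{equation*}
\end{proof}

We now remove the independence hypothesis at the price of a lower order term.

\begin{theorem}
\label{thm:budget}
Let $f$ have least period $N$, rank at most $n$ and at most $m$ values,
where $n\ge1$ and $m\ge2$. Put $M=(m-1)n$. Then, with absolute implied
constants,
\begin{align}
  w(N)&\le\sqrt M+O\big(M^{15/32}\big), \label{eq:budget}\\
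  \log N&\le\sum_{p\mid N}\log p+O\big(M^{5/16}\log(2M)\big).
     \label{eq:radical}
\end{align}
\end{theorem}
\begin{proof}
Let $\mathcal D$ be the set of orders $d>1$ of elements of $S(f)$. Then
$N=\lcm\mathcal D$, and Lemma~\ref{lem:galois} gives
\begin{equation}
\label{eq:totient}
  \sum_{d\in\mathcal D}\varphi(d)\le M.
\end{equation}
Write $q_p$ for the largest power of $p$ dividing $N$. Each $q_p>1$ divides
some $d\in\mathcal D$, so $\varphi(q_p)\le M$ and $q_p\le2M$.

Put $y=M^{5/16}$ and $\Delta=M^{1/16}$. Call a prime $p\mid N$ \emph{large}
if $p-1>y$, and \emph{small} otherwise. There are at most $y$ small primes,
and they contribute at most $y^{3/2}=M^{15/32}$ to $w(N)$. Since $y^4\ge M$,
each $d\in\mathcal D$ has at most three large prime factors.

Form a graph on the large primes by joining distinct $p$ and $p'$ when $pp'$
divides some $d\in\mathcal D$. Call $p$ \emph{heavy} if its degree
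exceeds $\Delta$. A single $d$ accounts for at most two neighbours of $p$.
So a heavy prime $p$ divides more than $\Delta/2$ elements $d\in\mathcal D$
that have a second large prime factor, and each of these has
$\varphi(d)\ge(p-1)y$. Every $d$ is counted for at most three primes, so
\eqref{eq:totient} yields
\begin{equation*}
  \sum_{p\text{ heavy}}(p-1)\le\frac{6M}{\Delta y}=6M^{5/8}.
\end{equation*}
The summands are distinct positive integers, so there are $O(M^{5/16})$
heavy primes. By the Cauchy--Schwarz inequality, they contribute
$O(M^{15/32})$ to $w(N)$.

Let $G$ be the subgraph induced on the large primes that are not heavy. Its
maximum degree is at most $\Delta$. If $I$ is an independent set in $G$, we
may apply Lemma~\ref{lem:independent} with $N_i=e_i$ running through the
numbers $q_p$ for $p\in I$. This gives
\begin{equation}
\label{eq:indep}
  \sum_{p\in I}\sqrt{\varphi(q_p)}\le\sqrt M.
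\end{equation}
In particular, the isolated vertices of $G$ contribute at most $\sqrt M$
to $w(N)$.

Each edge of $G$ meets, or is joined by an edge to, fewer than $2\Delta^2$
other edges. A greedy colouring therefore splits the edges into
$O(\Delta^2)$ induced matchings. Let $p_1p_1',\dotsc,p_kp_k'$ be one of
them. As the matching is induced, Lemma~\ref{lem:independent} applies with
$N_i=q_{p_i}q_{p_i'}$, and we may choose $e_i$ divisible by $p_ip_i'$. Thus
\begin{equation*}
  \sum_i\Big(\sqrt{p_i-1}+\sqrt{p_i'-1}\Big)
  \le\frac2{\sqrt y}\sum_i\sqrt{(p_i-1)(p_i'-1)}\le2\sqrt{M/y}.
\end{equation*}
Hence the vertices of $G$ that are not isolated contribute
$O\big(\Delta^2\sqrt{M/y}\big)=O(M^{15/32})$. Adding the four contributions
proves \eqref{eq:budget}.

For \eqref{eq:radical}, split the vertices of $G$ into at most $\Delta+1$
independent sets. A large prime with $p^2\mid N$ has
$\sqrt{\varphi(q_p)}>y$. By \eqref{eq:indep}, at most
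$(\Delta+1)\sqrt M/y=O(M^{1/4})$ such primes lie in $G$. Including the small
and the heavy primes, there are $O(M^{5/16})$ primes whose square
divides $N$, and each of them has $\log q_p\le\log(2M)$.
\end{proof}


\section{The longest period}
\label{sec:period}

In this section we prove Theorem~\ref{thm:main} and apply it to tilings. Put
$\theta(x)=\sum_{p\le x}\log p$ and $W(x)=\sum_{p\le x}\sqrt{p-1}$. The prime
number theorem with its classical error term, together with partial
summation, gives
\begin{equation}
\label{eq:pnt}
  \theta(x)=\big(1+\E(x)\big)x,
  \qquad
  W(x)=\big(1+\E(x)\big)\li\big(x^{3/2}\big)
     =\big(\tfrac23+o(1)\big)\frac{x^{3/2}}{\log x}.
\end{equation}

To have near equality in Lemma~\ref{lem:independent}, the term belonging to
a prime $p$ should vary on a set of density proportional to $\sqrt{p-1}$.
The next lemma packs residue classes of these densities with little waste.

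\begin{lemma}
\label{lem:packing}
Fix $0<\gamma\le1/6$, let $x$ be large, and put $R=x^{1/2+\gamma}$ and
$W=W(x)$. There are squarefree integers $r_p\le2R$, for $p\le x$, and an
integer $B$ such that
\begin{equation*}
  r_p\sim\frac R{\sqrt{p-1}},\qquad
  \sum_{p\le x}pr_p\sim RW,\qquad
  B\sim\frac WR,
\end{equation*}
each with relative error $O(x^{-\gamma/2})$, and such that the following
holds. Whenever $s$ and $b$ are positive integers with $sb\ge B$, there are
classes $a_p\bmod br_p$, for $p\le x$, that cover each integer at most
$s$ times.
\end{lemma}
\begin{proof}
Let $r_p$ be the least squarefree integer that is at least $R/\sqrt{p-1}$.
There are $6u/\pi^2+O(\sqrt u)$ squarefree integers up to $u$, and
$R/\sqrt{p-1}\ge x^\gamma$. This gives the first estimate and the bound
$r_p\le2R$. The second estimate follows because
$\sum_{p\le x}p/\sqrt{p-1}=W+O(\sqrt x)$. Take $B=\lceil W/R+2R\rceil$. The
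third estimate holds since $R^2/W=O(x^{-1/6}\log x)$.

For each $r\le2R$, divide the primes with $r_p=r$ into bundles of $r$
primes, with at most one smaller bundle left over. The number of bundles is
at most $\sum_p1/r_p+2R\le B$. We can therefore assign each bundle to a class
modulo $b$ so that no class receives more than $s$ bundles. A class
modulo $b$ is the disjoint union of $r$ classes modulo $br$, and we give
different ones to the primes of a bundle.
\end{proof}

\begin{lemma}
\label{lem:system}
Fix $0<\varepsilon\le1/3$. Let $n$ be large, $2\le m\le n^{1/2-\varepsilon}$
and $M=(m-1)n$. For some $x=(1+\E(M))\xi(M)$ there are classes
$a_p\bmod d_p$, for $p\le x$, that cover each integer at most $m-1$ times and
satisfy $\sum_{p\le x}pd_p\le n$. If $m=2$, we may also require that
$pd_p=O(x^2)$ and that no $d_p$ has a prime factor above $x^{5/6}$.
\end{lemma}
\begin{proof}
Let $x=(1-\eta)\xi(M)$, where $\eta=\exp(-c\sqrt{\log M})$ and $c>0$ is so
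small that the errors $\E(x)$ in \eqref{eq:pnt} are $o(\eta)$. Then
$\li(x^{3/2})=\big(1-(\frac32+o(1))\eta\big)\sqrt M$, so
$W=W(x)\le(1-\eta)\sqrt M$.

Put $s=m-1$ and $\gamma=\varepsilon/2$. Since $M\le n^2$ and $M\le x^3$, we
have $s^3\le Mn^{-2\varepsilon}\le M^{1-\varepsilon}$ and hence
$s\le x^{1-2\gamma}$. Apply Lemma~\ref{lem:packing} with
$b=\lceil B/s\rceil$, and set $d_p=br_p$. As $B$ has order
$x^{1-\gamma}/\log x$, we have $sb\le B+s=(1+O(x^{-\gamma/2}))W/R$. Therefore
\begin{equation*}
  \sum_{p\le x}pd_p\le\big(1+O(x^{-\gamma/2})\big)\frac{W^2}s
  \le\big(1+O(x^{-\gamma/2})\big)(1-\eta)^2n\le n.
\end{equation*}
If $m=2$, we take $\varepsilon=1/3$. Then $b=B\le x^{5/6}$ and
$r_p\le2x^{2/3}$, and $pd_p=O(W\sqrt p)=O(x^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We start with the lower bound, where we may assume $\varepsilon\le1/3$. Take
the classes of Lemma~\ref{lem:system}, and shrink the class of $p$ to
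$a_p\bmod\ell_p$, where $\ell_p=\lcm(p,d_p)$. Lemma~\ref{lem:classes} gives a
function with values in $\{0,\dotsc,m-1\}$ and rank at most
$\sum_p\ell_p\le n$, whose least period is divisible by every prime up
to $x$. Hence
\begin{equation*}
  \log P(n,m)\ge\theta(x)=\big(1+\E(M)\big)\xi(M).
\end{equation*}

For the upper bound, let $m\ge2$ be arbitrary, and let $f$ have least
period $N$, rank at most $n$ and at most $m$ values. Now put $x=\xi(M)$ and
$\lambda=(\log x)/\sqrt{x-1}$. The function $(\log u)/\sqrt{u-1}$ decreases
to zero for $u\ge5$. So, when $M$ is large, $\log p-\lambda\sqrt{p-1}$ is
nonnegative for $p\le x$ and negative for $p>x$. Its sum over the primes
dividing $N$ is therefore at most its sum over the primes up to $x$, that is,
\begin{equation*}
  \sum_{p\mid N}\log p\le\theta(x)+\lambda\big(w(N)-W(x)\big).
\end{equation*}
By \eqref{eq:budget} and \eqref{eq:pnt}, we have
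$w(N)-W(x)\le\E(M)\sqrt M$, while $\lambda\sqrt M=O(x)$. Since $5/16<1/3$,
inequality \eqref{eq:radical} now gives $\log N\le(1+\E(M))x$.
\end{proof}

A \emph{weighted tile} is a nonzero function $A\colon\Z\to\Z_{\ge0}$ of
finite support, and its diameter is that of its support. A set
$T\subseteq\Z$ is a \emph{multiple tiling} by $A$ if the convolution
$A*\one_T$ is constant.

\begin{corollary}
\label{cor:tiling}
Among the sets that are multiple tilings by a weighted tile of diameter at
most $n$, the largest least period is
$\exp\big((1+\E(n))\xi(n)\big)$.
\end{corollary}
\begin{proof}
The first difference of $A*\one_T$ vanishes. This is a recurrence for
$\one_T$ of order at most $n+1$, and it can be run in both directions. So
$T$ is periodic, with least period at most $P(n+1,2)$.

Conversely, the function constructed above for $m=2$ is the indicator
function of a disjoint union $T$ of classes with moduli $\ell_p$. Let $A$ be
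the coefficient sequence of $\prod_p(1+X+\dotsb+X^{\ell_p-1})$, which has
degree at most $n$. The convolution of $A$ with the indicator function of
each class is constant, and hence so is $A*\one_T$.
\end{proof}


\section{The rank of circulant matrices}
\label{sec:circulant}

An $N\times N$ circulant matrix has the form $(f(j-i))_{i,j}$, where $f$ has
period $N$. Its eigenvalues are the numbers $N\hat f(\zeta)$ with
$\zeta^N=1$, so its rank is $\rk f$. Its rows are distinct exactly when $N$
is the least period of $f$. The only new point in this section is that our
construction must have a prescribed period.

\begin{proof}[Proof of Theorem~\ref{thm:circulant}]
Write $w=w(N)$ and $\rho=\rho(N)$. If $\rho\le w^2$, then \eqref{eq:budget}
with $M=\rho$ gives $\sqrt\rho\ge w-O(w^{15/16})$. The first assertion
follows.

Let $N=\prod_{p\le x}p$, so that $w=W(x)$. Apply Lemma~\ref{lem:packing}
with $\gamma=1/6$ and $s=1$, taking for $b$ the least prime that is at
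least $B$. Then $b=(1+o(1))B$ and $r_p\le2x^{2/3}<b\le x$. So $br_p$ is
squarefree and divides $N$. The moduli $\lcm(p,br_p)$ therefore have least
common multiple exactly $N$, and Lemma~\ref{lem:classes} gives
\begin{equation*}
  \rho\le b\sum_{p\le x}pr_p=(1+o(1))W(x)^2
  =\big(\tfrac49+o(1)\big)\frac{(\log N)^3}{(\log\log N)^2}.
\end{equation*}

Finally, let $N\to\infty$ through all integers. As $N\le P(\rho,2)$, we have
$\rho\to\infty$, and Theorem~\ref{thm:main} gives
$\rho\log^2\rho\ge(4-o(1))(\log N)^3$. Either $\rho>(\log N)^3$ or
$\log\rho\le3\log\log N$, and in both cases
$\rho\ge(\frac49-o(1))(\log N)^3/(\log\log N)^2$.
\end{proof}

If the period is allowed to have additional factors, then the square of $w$
gives the right order of magnitude for every set of primes.

\begin{corollary}
\label{cor:anyset}
For every squarefree $N\ge2$, the least rank of a periodic $0/1$ sequence
whose least period is a multiple of $N$ is $\Theta\big(w(N)^2\big)$.
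\end{corollary}
\begin{proof}
The lower bound follows from \eqref{eq:budget}. For $p\mid N$, let $d_p$ be
the least power of two that is at least $w(N)/\sqrt{p-1}$. Then
$\sum_p1/d_p\le1$, so disjoint classes $a_p\bmod d_p$ can be chosen greedily
in increasing order of modulus. Lemma~\ref{lem:classes}, with the moduli
$\lcm(p,d_p)$, gives a suitable sequence of rank at most
$\sum_ppd_p\le4w(N)^2$.
\end{proof}


\section{Unary unambiguous automata}
\label{sec:automata}

We identify a language over a one-letter alphabet with the set of lengths of
its words, so that concatenation becomes the sumset. A nondeterministic
automaton is \emph{unambiguous} if every word has at most one accepting
path. We allow several initial states. Insisting on a single one costs at
most one more state, which does not affect Theorem~\ref{thm:automata}.

We use two known results. First, the language of a unary nondeterministic
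automaton with $n$ states is periodic from some point $O(n^2)$
on~\cite{chrobak,to}. Second, a unary unambiguous automaton is equivalent to
one with no more states that is unambiguous and consists of an initial path
followed by a choice between disjoint cycles~\cite[Theorem~2.2]{jmr}.

In this normal form, discard the cycles that have no accepting state, and
pick an accepting state on each remaining cycle. For a language $L$ with an
unambiguous automaton of $n$ states, we obtain classes $a_i\bmod\ell_i$ with
$\sum_i\ell_i\le n$, whose elements from $n$ on lie in $L$. The classes are
disjoint because the automaton is unambiguous. From $n$ on, $L$ is periodic
with period $\lcm_i\ell_i$.

\begin{proof}[Proof of Theorem~\ref{thm:automata}]
By Lemma~\ref{lem:classes}, we have $\lcm_i\ell_i\le P(n,2)$, so
$D(n)\le n+P(n,2)$. Conversely, the $0/1$ sequence constructed for
Theorem~\ref{thm:main} describes a disjoint union of classes whose moduli
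sum to at most $n$. It is recognised unambiguously with one cycle for each
class, whereas a deterministic automaton needs as many states as its least
period. This proves the formula for $D(n)$.

Next we bound $C(n)$ from below, by a rank argument of the kind used
in~\cite{okhotin,cdg}. Apply Lemma~\ref{lem:system} with $m=2$ and with
$\lfloor2n-n^{3/4}\rfloor$ in place of $n$, so that $x=(1+\E(n))\xi(2n)$.
Keep only the primes in $(x^{5/6},x]$, and let $\Pi$ be their product. Then
$\Pi$ is coprime to $Q=\lcm_pd_p$. Put $H=\max_ppd_p=O(x^2)=o(n^{3/4})$, and
split the primes greedily into sets $\mathcal P_1$ and $\mathcal P_2$ whose
sums $\sum pd_p$ differ by at most $H$.

Let $\sigma_1=1$ and $\sigma_2=-1$. For $i\in\{1,2\}$, let $U_i$ be the set
of $u\ge H$ such that
\begin{equation*}
  u\equiv\sigma_ia_p\pmod{d_p}
  \quad\text{and}\quad
  u\not\equiv\sigma_ia_p\pmod p
  \quad\text{for some }p\in\mathcal P_i.
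\end{equation*}
Let $F_i\subseteq[0,H)$ consist of the least nonnegative residues of
$\sigma_ia_p$ modulo $pd_p$, for $p\in\mathcal P_{3-i}$. The language
$L_i=F_i\cup U_i$ is recognised by a path of $H$ states followed by a cycle
of length $pd_p$ for each $p\in\mathcal P_i$. This automaton has at most $n$
states, and it is unambiguous because the classes $a_p\bmod d_p$ are
disjoint.

Let $t\ge2H$ be a multiple of $Q$. Clearly $t\notin F_1+F_2$. If $u\in U_1$
and $t-u\in U_2$, then $u$ lies in the classes of two different primes, so
$t\notin U_1+U_2$. Now let $v\in F_{3-i}$ be the element that corresponds to
$p\in\mathcal P_i$. Then $t-v\ge H$ and $t-v\equiv\sigma_ia_p\pmod{d_p}$, so
only the prime $p$ can witness that $t-v\in U_i$. As
$t-v\equiv t+\sigma_ia_p\pmod p$, it does so exactly when $p\nmid t$. We
conclude that, for all large $j$, we have $jQ\in L_1+L_2$ if and only if
$\Pi\nmid j$.

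Suppose that an unambiguous automaton with $k$ states and transition
matrix $A$ recognises $L_1+L_2$. Counting accepting paths shows that
$\one_{L_1+L_2}(jQ)$ is a fixed linear function of $(A^Q)^j$. By the
Cayley--Hamilton theorem, this sequence in $j$ satisfies a recurrence of
order $k$. It eventually agrees with $1-\one_{\Pi\Z}$, which has rank $\Pi$.
Hence
\begin{equation*}
  \log C(n)\ge\log\Pi=\theta(x)-O(x^{5/6})=\big(1+\E(n)\big)\xi(2n).
\end{equation*}

For the upper bound, let $L_1$ and $L_2$ have unambiguous automata with $n$
states, and let $a_i\bmod\ell_i$ and $a_j'\bmod\ell_j'$ be their classes. Let
$\Lambda$ be the least common multiple of all these moduli. The language
$L=L_1+L_2$ has a nondeterministic automaton with $2n$ states. It therefore
has a deterministic one with $N+O(n^2)$ states, where $N$ is its least
eventual period. If $t\in L$ and $t\ge2n$, then one of the two summands of
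$t$ is at least $n$, so $t+\Lambda\in L$. It follows that $N$
divides $\Lambda$.

If $L$ is cofinite, then $N=1$. Otherwise choose $t\notin L$ with
$t\ge2n+\Lambda$. If a class $a_i\bmod\ell_i$ met a class
$(t-a_j')\bmod\ell_j'$, they would share some $u\in[n,n+\Lambda)$. Then
$u\in L_1$ and $t-u\in L_2$, which is impossible. So all these classes are
pairwise disjoint, and Lemma~\ref{lem:classes} gives $\Lambda\le P(2n,2)$.
Thus $C(n)\le P(2n,2)+O(n^2)$, and Theorem~\ref{thm:main} completes the proof.
\end{proof}


\section{Open questions}
\label{sec:open}

Theorem~\ref{thm:circulant} gives the minimal order of $\rho(N)$, but not its
size for each individual $N$. For instance, if $N=pq$ with $p\ne q$, then
$\rho(N)\ge(p-1)(q-1)$, since a sum of two nonconstant functions of
independent variables takes at least three values. This can be much larger
than $w(N)^2$. Let $F(N)$ be the least sum of the moduli in a system of
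disjoint residue classes whose moduli have least common multiple $N$.
Lemma~\ref{lem:classes} shows that $\rho(N)\le F(N)$.

\begin{question}
Is $F(N)=O(\rho(N))$ uniformly in $N$?
\end{question}

The exponent $15/32$ in Theorem~\ref{thm:budget} comes from balancing three
rather crude estimates, and we see no reason for it to be optimal.

\begin{problem}
Find the infimum of the exponents $\alpha$ for which \eqref{eq:budget} holds
with error term $O(M^\alpha)$.
\end{problem}

When $m$ is larger than $\sqrt n$, irrational values can be of real use. At
the extreme, the powers of a root of unity show that $P(1,m)=m$. Our upper
bound remains valid in this range, but our construction does not match it.

\begin{problem}
Determine $\log P(n,m)$ asymptotically when $m=n^\beta$ for a fixed
$\beta\ge1/2$.
\end{problem}


\end{document}
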